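\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}

\title{Minimal Euler Characteristic of Manifolds with Free Abelian Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For every $n\ge 2$ and all sufficiently large $m$, we determine the least
  value of $(-1)^n\chi(M)$ among closed $2n$-manifolds $M$ with fundamental
  group $\Z^m$ and $(n-1)$-connected universal cover. In dimension four, this
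  value was found by Kirk and Livingston. The extremal manifolds are obtained
  by surgery from decompositions of hypergraphs. We also find the least value
  for all $m\le 2n+1$.
\end{abstract}

\tableofcontents
\phantomsection
\addcontentsline{toc}{section}{Introduction}

\section*{Introduction}
Every finitely presented group $\pi$ is the fundamental group of a closed,
orientable $4$-manifold. Hausmann and Weinberger \cite{HW} introduced the least
Euler characteristic of such a manifold as an invariant of $\pi$. Even for the
groups $\Z^m$, its value remained unknown for twenty years, until the work of
Kirk and Livingston \cite{KL}. Adem and Hambleton \cite{AH} extended the
invariant to all even dimensions: $q_{2n}(\pi)$ is the minimum of
$(-1)^n\chi(M)$ over all closed, orientable $2n$-manifolds $M$ with fundamental
group $\pi$ and $(n-1)$-connected universal cover. For free Abelian groups, the
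general estimates of \cite{HW,AH} read
\begin{equation}\label{eq:classical}
  \binom{m-1}{n}-\binom{m-1}{n-1}\ \le\ q_{2n}(\Z^m)\ \le\ 2\binom{m-1}{n}.
\end{equation}
The lower bound comes from Poincar\'e duality, and the upper bound from the
boundary of a thickened $n$-skeleton of the $m$-torus. Their ratio tends to two
as $m$ grows.

We close this gap in every dimension.

\begin{theorem}\label{thm:main}
  For every $n\ge 2$, there is an integer $m_0(n)$ such that for all
  $m\ge m_0(n)$ we have
  \[
    q_{2n}(\Z^m)=\binom{m-1}{n}-\binom{m-1}{n-1}+\varepsilon,
  \]
  where $\varepsilon=0$ if $\binom mn$ is even and $\varepsilon=1$ if
  $\binom mn$ is odd. The minimum is attained by a smooth, stably
  parallelisable manifold.
\end{theorem}

\begin{rem}
  Our lower bound uses only Poincar\'e duality modulo two. Hence the minimum in
  Theorem \ref{thm:main} is the same for smooth manifolds, topological
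  manifolds and Poincar\'e complexes, whether or not they are required to be
  orientable.
\end{rem}

\begin{rem}
  A connected sum with $S^n\times S^n$ increases $(-1)^n\chi$ by two. If $n$ is
  odd, every closed, orientable $2n$-manifold has even Euler characteristic.
  For odd $n$ and $m\ge m_0(n)$, the theorem therefore determines all Euler
  characteristics that occur: they are the even integers that are at most
  $-q_{2n}(\Z^m)$.
\end{rem}

\begin{rem}
  For $n=2$, the formula becomes $\frac12(m-1)(m-4)+\varepsilon$. Kirk and
  Livingston \cite{KL} proved that this is the value of $q_4(\Z^m)$ for all
  $m\ne 3,5$, and that $q_4(\Z^3)=2$ and $q_4(\Z^5)=6$.
\end{rem}

Some restriction on $m$ is necessary in every dimension. In Theorem
\ref{thm:small}, we compute $q_{2n}(\Z^m)$ for all $m\le 2n+1$, which includes
the two exceptional values above, and we show that the formula of Theorem
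\ref{thm:main} fails for $2n<m<3n$. We do not give an explicit value of
$m_0(n)$. For each $n\ge 3$, the finitely many ranks with
$2n+2\le m<m_0(n)$ are thus left open, apart from cases such as those in Remark
\ref{rem:steiner}.

The content of Theorem \ref{thm:main} is the construction. The $m$-torus has one
$n$-cell for each $n$-element subset of $\{1,\dots,m\}$. In the manifold behind
the upper bound in \eqref{eq:classical}, each of these cells contributes two to
the middle Betti number, and we have to reduce this to one. A torus $T^{2n}$
does so for $\binom{2n}{n}$ cells at once. Coordinate tori alone cannot suffice
for all large $m$, because the cells would have to be partitioned by a Steiner
system, which imposes congruences on $m$. We remove these congruences by also
using the manifold $(T^n\mathbin{\#}T^n)\times T^n$. The required partition is
then supplied by the decomposition theorem of Glock, K\"uhn, Lo and Osthus
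\cite{GKLO}, which extends Keevash's theorem on the existence of designs
\cite{Keevash} to arbitrary hypergraphs.

The closest earlier work is \cite{KL}. The idea of imposing six commutation
relations at once by gluing in a $4$-torus is due to Kirk and Livingston, who
also use products of surfaces as building blocks. Our two types of pieces are
higher-dimensional versions of these. The lower bound is their cup product
argument, which refines that of \cite{HW}, carried out in degree $n$. Adem and
Hambleton \cite{AH} mainly treat finite groups. We are not aware of an earlier
determination of $q_{2n}(\Z^m)$ for large $m$, even asymptotically, for any
$n\ge 3$.

\subsection*{Notation and Conventions}
We fix integers $n\ge 2$ and $m\ge 1$, and write $[m]=\{1,\dots,m\}$. An
\emph{$i$-set} is a set with $i$ elements. We put
\[
  \nu=\binom{2n}{n}
  \quad\text{and}\quad
  \ell=\binom mn-2\binom{m-1}{n-1}=\binom{m-1}{n}-\binom{m-1}{n-1},
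\]
and we let $\varepsilon\in\{0,1\}$ be the parity of $\binom mn$. Note that
$\nu=2\binom{2n-1}{n}$ is even.

The $i$-skeleton of a CW complex $X$ is denoted by $X^{(i)}$, and its number of
$i$-cells by $c_i(X)$. We set $b_i(X)=\dim_{\F_2}H^i(X;\F_2)$. A map is
\emph{$n$-connected} if it induces a bijection on $\pi_i$ for $i<n$ and a
surjection on $\pi_n$.

We write $K$ for the torus $T^m=(S^1)^m$ with its product cell structure, in
which $S^1$ has one vertex and one edge. Thus $K$ is aspherical,
$c_i(K)=\binom mi$, and
\begin{equation}\label{eq:skeleton}
  \chi(K^{(n-1)})=\sum_{i=0}^{n-1}(-1)^i\binom mi=(-1)^{n-1}\binom{m-1}{n-1}.
\end{equation}

\section{The Hausmann--Weinberger Invariant}
This section contains the definition of the invariant, the lower bound, and the
statement of the combinatorial theorem that we use.

\begin{defn}
  Let $\M_{2n}(\Z^m)$ be the class of closed, connected, orientable topological
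  $2n$-manifolds $M$ with $\pi_1(M)\cong\Z^m$ and $\pi_i(M)=0$ for $1<i<n$. The
  \emph{Hausmann--Weinberger invariant} of $\Z^m$ in dimension $2n$ is
  \[
    q_{2n}(\Z^m)=\min\{(-1)^n\chi(M)\mid M\in\M_{2n}(\Z^m)\}.
  \]
\end{defn}

Since $K$ is aspherical and $n\ge 2$, a closed, orientable $2n$-manifold belongs
to $\M_{2n}(\Z^m)$ if and only if it admits an $n$-connected map to $K$.

\begin{lemma}\label{lem:lower}
  Let $M$ be a closed $2n$-manifold and let $f\colon M\to K$ be $n$-connected.
  Let $R$ be the radical of the bilinear form
  \[
    H^n(K;\F_2)\times H^n(K;\F_2)\to\F_2,\qquad
    (x,y)\mapsto\langle x\cup y,f_*[M]\rangle.
  \]
  Then $(-1)^n\chi(M)=b_n(M)-2\binom{m-1}{n-1}$, and
  \[
    (-1)^n\chi(M)\ \ge\ \ell+\dim R\ \ge\ \ell+\varepsilon.
  \]
\end{lemma}

\begin{proof}
  The map $f^*\colon H^i(K;\F_2)\to H^i(M;\F_2)$ is bijective for $i<n$ and
  injective for $i=n$. By Poincar\'e duality, $b_i(M)=b_{2n-i}(M)=\binom mi$
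  for $i<n$. Together with \eqref{eq:skeleton}, this gives the formula for
  $\chi(M)$.

  Let $V\subset H^n(M;\F_2)$ be the image of $f^*$. The cup product form on
  $H^n(M;\F_2)$ is non-degenerate, so $\dim V^\perp=b_n(M)-\binom mn$. Since
  $f^*$ embeds $R$ in $V^\perp$, we get $b_n(M)\ge\binom mn+\dim R$, which is
  the first inequality.

  The ring $H^*(K;\F_2)$ is an exterior algebra over $\F_2$, so every class of
  positive degree has square zero. The form in the statement is therefore
  alternating, and its rank is even. Thus $\dim R\equiv\binom mn\pmod 2$, which
  gives the second inequality.
\end{proof}

An \emph{$n$-graph} $G$ consists of a finite set of vertices and a collection
of $n$-sets of vertices, called \emph{edges}. For a set $S$ of vertices, let
$d_G(S)$ be the number of edges containing $S$. In particular,
$d_G(\emptyset)$ is the total number of edges. A \emph{copy} of an $n$-graph
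$F$ in $G$ is the image of $F$ under an injective map of vertex sets that sends
edges to edges.

\begin{defn}
  Let $F$ be an $n$-graph with at least one edge. For $0\le i\le n-1$, let
  $\gamma_i(F)$ be the greatest common divisor of the numbers $d_F(S)$ with
  $|S|=i$. An $n$-graph $G$ is \emph{$F$-divisible} if $\gamma_i(F)$ divides
  $d_G(S)$ for all $0\le i\le n-1$ and all $i$-sets $S$ of vertices of $G$.
\end{defn}

We need the following case of the results of Glock, K\"uhn, Lo and Osthus.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{GKLO}}]\label{thm:GKLO}
  For every $n$-graph $F$ with at least one edge, there are $c>0$ and $m_1$
  with the following property. Let $G$ be an $F$-divisible $n$-graph on
  $m\ge m_1$ vertices such that $d_G(S)\ge(1-c)m$ for every $(n-1)$-set $S$ of
  vertices. Then the edges of $G$ can be partitioned into copies of $F$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}
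By Lemma \ref{lem:lower}, it remains to construct a manifold with
$(-1)^n\chi=\ell+\varepsilon$. We first reduce this to a construction with cell
complexes. The next lemma is surgery below the middle dimension, as in
Kervaire--Milnor \cite{KM} and Wall \cite[Chapter 1]{Wall}. We give the
argument because we need the exact number of surgeries.

\begin{lemma}\label{lem:surgery}
  Let $N$ be a closed, smooth, stably parallelisable $2n$-manifold, possibly
  empty or disconnected, and let $P$ be a finite CW complex homotopy equivalent
  to $N$. Let $X$ be obtained from $P$ by successively attaching finitely many
  cells of dimension at most $n$. Then there are a closed, smooth, stably
  parallelisable $2n$-manifold $M$ and an $n$-connected map $M\to X$, with
  \[
    \chi(M)=2\chi(X)-\chi(P).
  \]
\end{lemma}

\begin{proof}
  We claim that there is a stably parallelisable cobordism $W$ from $N$ to a
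  closed manifold $M$, such that $W$ is homotopy equivalent to $X$ and is
  obtained from $N\times[0,1]$ by attaching handles of index at most $n$. For
  any such cobordism, the dual handles have index at least $n+1$, so the
  inclusion $M\to W$ is $n$-connected. Moreover, $W$ is compact and of odd
  dimension, so $\chi(N)+\chi(M)=2\chi(W)$. The claim therefore implies the
  lemma.

  We prove the claim by induction on the number of attached cells, starting
  with $W=N\times[0,1]$. Suppose that $W$ has been constructed for $X$, and
  attach a further cell of dimension $j\le n$ to $X$. If $j=0$, we add a
  disjoint $(2n+1)$-disc to $W$. Otherwise, the attaching map corresponds to a
  map $S^{j-1}\to W$. As $M\to W$ is $n$-connected, this map is homotopic to a
  map into $M$, and as $2(j-1)<2n$, it is homotopic to an embedding in $M$.

  The normal bundle of this sphere in $M$ is stably trivial and has rank
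  $2n-j+1\ge j$, so it is trivial. The same inequality shows that
  \[
    \pi_{j-1}(O(2n-j+1))\to\pi_{j-1}(O)
  \]
  is surjective. We can thus choose the normal framing so that a given stable
  framing of $W$ extends over the corresponding $j$-handle. Attaching this
  handle changes the homotopy type of $W$ by attaching the required $j$-cell.
\end{proof}

\begin{nota}
  For $S\subset[m]$, let $K_S\subset K$ be the subtorus consisting of the
  points whose coordinates outside $S$ are at the vertex of $S^1$. The
  $n$-cells of $K$ are the top cells of the tori $K_I$ with $|I|=n$. We write
  \[
    \alpha_I\in\pi_{n-1}(K_I^{(n-1)})
  \]
  for the class of the attaching map of this cell, based at the vertex, and use
  the same symbol for its image in any larger space. We write $\pi_{n-1}$
  additively. For $n=2$, a sum means a concatenation of loops.
\end{nota}

\begin{defn}
  A \emph{block} is the collection of all $n$-subsets of a $2n$-set
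  $S\subset[m]$. Given pairwise disjoint $n$-sets $A,B,C,D\subset[m]$, the
  associated \emph{chain} is the collection of all $n$-sets that are contained
  in one of
  \[
    A\cup B,\qquad B\cup C,\qquad C\cup D.
  \]
  A \emph{packing} is a family of blocks and chains, no two of which have an
  $n$-set in common. Its \emph{leave} consists of the $n$-subsets of $[m]$ that
  belong to none of them.
\end{defn}

A block has $\nu$ members. A chain is a union of three blocks, in which only the
$n$-sets $B$ and $C$ occur twice. It therefore has $3\nu-2$ members.

\begin{lemma}\label{lem:pieces}
  Let $E$ be a block or a chain. There are a finite CW complex $P_E$, homotopy
  equivalent to a closed, smooth, stably parallelisable $2n$-manifold, and a
  cellular map $f_E\colon P_E\to K$, with the following properties.
  \begin{enumerate}
  \item We have $\chi(P_E)-2\chi(P_E^{(n-1)})=(-1)^n|E|$.
  \item Let $Y_E$ be obtained by gluing $P_E$ to $K^{(n-1)}$ along the
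    restriction of $f_E$ to $P_E^{(n-1)}$. Then $\alpha_I$ is trivial in
    $\pi_{n-1}(Y_E)$ for every $I\in E$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), it suffices to check that $c_i(P_E)=c_{2n-i}(P_E)$ for all $i$ and
  that $c_n(P_E)=|E|$.

  If $E$ is the block of a $2n$-set $S$, we take $P_E=K_S$, with $f_E$ the
  inclusion. Then $c_i(P_E)=\binom{2n}{i}$, and $Y_E=K^{(n-1)}\cup K_S$
  contains $K_I$ for all $I\in E$. This proves both properties.

  Now let $E$ be the chain associated with $A,B,C,D$. The complement of an open
  ball in the top cell of $K_A$ deformation retracts onto $K_A^{(n-1)}$, with
  the boundary sphere representing $\alpha_A$, and likewise for $C$. The
  connected sum $K_A\mathbin{\#}K_C$ is obtained from the boundary connected
  sum of these two complements by adding a ball. Hence it is homotopy
  equivalent to
  \[
    Q=\bigl(K_A^{(n-1)}\vee K_C^{(n-1)}\bigr)\cup_{\alpha_A+\alpha_C}e^n.
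  \]
  The class $\alpha_A+\alpha_C$ is trivial in $K_A\vee K_C$, so the inclusion
  of $Q^{(n-1)}$ extends to a map $Q\to K_A\vee K_C$. This map is cellular,
  since its target has dimension $n$. We put
  \[
    P_E=(Q\times K_B)\sqcup K_{C\cup D}.
  \]
  We let $f_E$ be the map $Q\times K_B\to(K_A\vee K_C)\times K_B\subset K$ on
  the first component, and the inclusion on the second. The complex $P_E$ is
  homotopy equivalent to
  \[
    \bigl((T^n\mathbin{\#}T^n)\times T^n\bigr)\sqcup T^{2n},
  \]
  which is stably parallelisable, because this property is preserved by
  connected sums and by products.

  Counting cells, we find
  \[
    \sum_i c_i(P_E)\,t^i=\bigl(2(1+t)^n-1-t^n\bigr)(1+t)^n+(1+t)^{2n}.
  \]
  This polynomial is palindromic of degree $2n$, and its middle coefficient is
  $3\nu-2=|E|$. This proves (1).

  For (2), let $I\in E$. If $I\subset C\cup D$, then $K_I$ is a subcomplex of
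  the second component of $P_E$, on which $f_E$ is the inclusion. So $\alpha_I$
  is trivial in $Y_E$. In particular, this holds for $\alpha_C$. If $I$ is
  contained in $A\cup B$ or in $B\cup C$, and $I\ne A,C$, then $I\setminus B$
  is a proper subset of $A$ or of $C$. In this case
  $K_I=K_{I\setminus B}\times K_{I\cap B}$ is a subcomplex of
  $Q^{(n-1)}\times K_B$, on which $f_E$ is the inclusion, and again $\alpha_I$
  is trivial in $Y_E$. Only $I=A$ remains. The top cell of $Q$ makes
  $\alpha_A+\alpha_C$ trivial in $Y_E$. Since $\alpha_C$ is trivial there, so
  is $\alpha_A$.
\end{proof}

\begin{prop}\label{prop:construction}
  Suppose that there is a packing on $[m]$ whose leave has $r$ members. Then
  there is a smooth, stably parallelisable manifold $M\in\M_{2n}(\Z^m)$ with
  \[
    (-1)^n\chi(M)=\ell+r.
  \]
\end{prop}

\begin{proof}
  Let $P$ be the disjoint union of the complexes $P_E$ of Lemma
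  \ref{lem:pieces}, where $E$ runs over the packing, and let $f\colon P\to K$
  be the resulting cellular map. Form $Y$ by gluing $P$ to $K^{(n-1)}$ along
  $f|_{P^{(n-1)}}$, and then attaching one $n$-cell along $\alpha_I$ for each
  $I$ in the leave. Then $Y$ is a CW complex with $Y^{(n-1)}=K^{(n-1)}$. The
  inclusion of this skeleton in $K$ extends to a map $g\colon Y\to K$, given by
  $f$ on $P$ and by the characteristic maps of $K$ on the $r$ additional cells.

  We check that $g$ is $n$-connected. Since $Y$ and $K$ have the same
  $(n-1)$-skeleton, $g$ is bijective on $\pi_i$ for $i<n-1$, and both maps in
  \[
    \pi_{n-1}(K^{(n-1)})\to\pi_{n-1}(Y)\to\pi_{n-1}(K)
  \]
  are surjective. The kernel of the composite is generated by the classes
  $\alpha_I$, as a normal subgroup if $n=2$ and as a module over the
  fundamental group if $n>2$. All these classes are trivial in $\pi_{n-1}(Y)$,
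  either by Lemma \ref{lem:pieces}(2) or because $I$ belongs to the leave.
  Hence $g$ is bijective on $\pi_{n-1}$. It is surjective on $\pi_n$ because
  $\pi_n(K)=0$.

  In the definition of $Y$, replace the gluing along $f|_{P^{(n-1)}}$ by the
  insertion of the mapping cylinder of this map. The resulting space $X$ is
  homotopy equivalent to $Y$, because $P^{(n-1)}\subset P$ is a cofibration. It
  is obtained from $P$ by attaching the cells of $K^{(n-1)}$, one $(i+1)$-cell
  for every $i$-cell of $P^{(n-1)}$, and the $r$ additional $n$-cells. All these
  cells have dimension at most $n$, and
  \[
    \chi(X)=\chi(P)+\chi(K^{(n-1)})-\chi(P^{(n-1)})+(-1)^nr.
  \]

  Lemma \ref{lem:surgery} now gives a closed, smooth, stably parallelisable
  manifold $M$ with an $n$-connected map to $X$, and hence to $K$. Thus
  $M\in\M_{2n}(\Z^m)$, and
  \[
    \chi(M)=\chi(P)-2\chi(P^{(n-1)})+2\chi(K^{(n-1)})+2(-1)^nr.
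  \]
  The blocks and chains of the packing have $\binom mn-r$ members in total.
  Using Lemma \ref{lem:pieces}(1) and \eqref{eq:skeleton}, we conclude that
  \[
    (-1)^n\chi(M)=\binom mn-r-2\binom{m-1}{n-1}+2r=\ell+r.\qedhere
  \]
\end{proof}

\begin{rem}\label{rem:steiner}
  A packing that consists of blocks and has empty leave is a Steiner system
  $S(n,2n,m)$. Whenever such a system exists, Lemma \ref{lem:lower} and
  Proposition \ref{prop:construction} give $q_{2n}(\Z^m)=\ell$. For example,
  the Witt design $S(3,6,22)$ yields $q_6(\Z^{22})=1120$.

  An $(n-1)$-set lies in $m-n+1$ of the $n$-subsets of $[m]$, and in either $0$
  or $n+1$ members of a given block. If $n+1$ does not divide $m-n+1$, the
  leave of a packing by blocks therefore has at least
  $\frac1n\binom{m}{n-1}$ members. The next lemma shows that chains remove all
  obstructions of this kind.
\end{rem}

\begin{lemma}\label{lem:packing}
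  If $m$ is sufficiently large in terms of $n$, there is a packing on $[m]$
  whose leave has exactly $\varepsilon$ members.
\end{lemma}

\begin{proof}
  Let $F$ be the $n$-graph on $4n$ vertices $A\sqcup B\sqcup C\sqcup D$ whose
  edges form the associated chain. Then $\gamma_0(F)=3\nu-2$. For
  $1\le i\le n-1$, an $i$-subset of $A$ lies in $\binom{2n-i}{n-i}$ edges of
  $F$, while an $i$-subset of $B$ lies in $2\binom{2n-i}{n-i}-1$ edges. These
  two numbers are coprime, so $\gamma_i(F)=1$. Thus an $n$-graph is
  $F$-divisible as soon as its number of edges is a multiple of $3\nu-2$.

  As $\nu$ is even, we have $\gcd(\nu,3\nu-2)=2$. Since
  $\binom mn-\varepsilon$ is even, there is an integer $s$ with
  $0\le s<3\nu-2$ and
  \[
    s\nu\equiv\binom mn-\varepsilon\pmod{3\nu-2}.
  \]
  For $m\ge 6n\nu$, we can choose pairwise disjoint subsets
  $S_1,\dots,S_s,J$ of $[m]$ with $|S_j|=2n$ and $|J|=n$. Let $G$ be obtained
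  from the complete $n$-graph on $[m]$ by removing the blocks of
  $S_1,\dots,S_s$, and also the edge $J$ if $\varepsilon=1$. By the choice of
  $s$, the $n$-graph $G$ is $F$-divisible.

  An $(n-1)$-set $S$ is contained in at most one of $S_1,\dots,S_s,J$, so at
  most $n+1$ edges containing $S$ have been removed. Hence $d_G(S)\ge m-2n$.
  For large $m$, Theorem \ref{thm:GKLO} therefore partitions the edges of $G$
  into chains. Together with the $s$ blocks, these form the required packing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Lemma \ref{lem:lower} gives $q_{2n}(\Z^m)\ge\ell+\varepsilon$ for every $m$.
  For large $m$, Lemma \ref{lem:packing} and Proposition
  \ref{prop:construction} give a smooth, stably parallelisable manifold in
  $\M_{2n}(\Z^m)$ that attains this bound.
\end{proof}

The extremal manifolds have as little homology as possible, in the following
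sense.

\begin{cor}
  Let $m\ge m_0(n)$. There is a manifold $M\in\M_{2n}(\Z^m)$ whose classifying
  map $f\colon M\to K$ induces an isomorphism on $H_i(-;\Z)$ for all $i\le n$
  if and only if $\binom mn$ is even.
\end{cor}

\begin{proof}
  Such a manifold has $b_n(M)=\binom mn$, so Lemma \ref{lem:lower} forces
  $\varepsilon=0$. Conversely, let $\varepsilon=0$ and let $M$ attain the
  minimum in Theorem \ref{thm:main}. Then $b_n(M)=\binom mn$ by Lemma
  \ref{lem:lower}. The map $f_*$ is bijective on $H_i(-;\Z)$ for $i<n$ and
  surjective for $i=n$. In particular, $H_{n-1}(M;\Z)$ is free. By Poincar\'e
  duality and the universal coefficient theorem, $H_n(M;\Z)$ is then free of
  rank $b_n(M)$. Thus $f_*$ is also bijective in degree $n$.
\end{proof}

\section{Groups of Small Rank}
When $m$ is small compared with $n$, the form in Lemma \ref{lem:lower} has a
large radical for every choice of fundamental class. This determines the
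invariant for $m\le 2n+1$, and it shows that necessarily $m_0(n)\ge 3n$.

\begin{lemma}\label{lem:radical}
  In the situation of Lemma \ref{lem:lower}, we have $\dim R=\binom mn$ if
  $m<2n$, and $\dim R\ge\binom{2n}{3n-m}$ if $2n<m\le 3n$.
\end{lemma}

\begin{proof}
  If $m<2n$, then $H^{2n}(K;\F_2)=0$ and the form vanishes.

  Let $2n<m\le 3n$, and let $\psi\in H^{m-2n}(K;\F_2)$ be Poincar\'e dual to
  $f_*[M]$. Then $R$ is the kernel of multiplication by $\psi$ on
  $H^n(K;\F_2)$. If $\psi=0$, then
  $\dim R=\binom mn\ge\nu\ge\binom{2n}{3n-m}$. Otherwise, write $x_I$ for the
  standard monomial basis of the exterior algebra $H^*(K;\F_2)$, and choose a
  monomial $x_J$ that occurs in $\psi$. Consider the $\binom{2n}{3n-m}$ classes
  \[
    \psi\,x_I\in H^n(K;\F_2),\qquad I\subset[m]\setminus J,\quad |I|=3n-m.
  \]
  They lie in $R$, because $\psi$ has positive degree and so $\psi^2=0$. For
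  two such sets $I$ and $I'$, the monomial $x_{J\cup I'}$ occurs in $\psi\,x_I$
  if and only if $I=I'$. The classes are therefore linearly independent.
\end{proof}

\begin{theorem}\label{thm:small}
  For every $n\ge 2$, we have
  \[
    q_{2n}(\Z^m)=
    \begin{cases}
      2\binom{m-1}{n} & \text{if } 1\le m<2n,\\
      0 & \text{if } m=2n,\\
      \binom{2n}{n} & \text{if } m=2n+1.
    \end{cases}
  \]
  If $2n<m\le 3n$, then $q_{2n}(\Z^m)\ge\ell+\binom{2n}{3n-m}$. In particular,
  the formula of Theorem \ref{thm:main} fails for $2n<m<3n$.
\end{theorem}

\begin{proof}
  The inequality follows from Lemmas \ref{lem:lower} and \ref{lem:radical}. For
  $2n<m<3n$, we have $\binom{2n}{3n-m}\ge 2n>\varepsilon$, which gives the last
  assertion.

  If $m<2n$, the same two lemmas give the lower bound
  $\ell+\binom mn=2\binom{m-1}{n}$. Proposition \ref{prop:construction},
  applied to the empty packing, shows that it is attained. If $m=2n$, then
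  $\ell=0$, and the minimum is attained by $T^{2n}$.

  Finally, let $m=2n+1$. The lower bound is $\ell+\binom{2n}{n-1}=\binom{2n}{n}$.
  The leave of a packing with a single block has
  $\binom{2n+1}{n}-\binom{2n}{n}=\binom{2n}{n-1}$ members, so this bound is
  attained by Proposition \ref{prop:construction}.
\end{proof}

\phantomsection
\noindent Keywords: Hausmann--Weinberger invariant, Euler characteristic,
surgery, hypergraph designs\\
Mathematics Subject Classification: 57R19, 57R65, 05B05

\end{document}
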